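\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eg}{{\rm eg}}
\newcommand{\val}{{\rm val}}

\title{\bf Ovals, Skeleta and \\ Maximal Mumford Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
The largest number of ovals on a genus $g$ curve with a given skeleton is $g+1$ minus the Euler genus of that skeleton. We classify all maximal Mumford curves, and we integrate the first-order deformations of Kummer, Sturmfels and Vlad by explicit series. These converge on the entire positive orthant, and they reach every M-curve.
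\end{abstract}

\section{Introduction}

A smooth real curve of genus $g$ has at most $g+1$ ovals, and it is an {\em M-curve} when it has that many. A smooth curve over a valued field has a skeleton, which is a metric graph with at most $g$ independent cycles, and it is a {\em Mumford curve} when there are $g$ of them. Both notions make sense over a real closed field $R \supsetneq \RR$, for instance a field of real Puiseux series. Following Kummer, Sturmfels and Vlad \cite{KSV}, we call a curve with both properties an {\em MM-curve}.

MM-curves on toric surfaces come from Viro's patchworking \cite{Viro}, and Haas \cite{Haas} determined which patchworks are maximal. Others appear in the work of Abenda and Grinevich \cite{AG} on solitons. Families of full dimension in $\MM_g$ are the subject of \cite[Theorem 1.4]{KSV}. There $G$ is a trivalent $3$-connected simple graph, and $C_G \subset \PP^{g-1}$ is its graph curve, a union of $2g-2$ real lines. That theorem says that $C_G$ is the special fiber of an MM-curve precisely when $G$ is planar. In the planar case it exhibits an open cone $\RR^{g^2-1} \times \RR^{3g-3}_{>0}$ of first-order deformations, the {\em MM-cone}, all of whose lifts are MM-curves.

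Three questions remain. What happens for other skeleta and other special fibers? Which deformations are MM-curves when the first order does not decide? And how does one compute the lifts? The last problem is left open in \cite[Section 6]{KSV}. We answer all three, and we begin with examples.

\begin{example}[$g=3$] \label{ex:pencil}
The conics $Q_s = x^2-z^2+s(y^2-z^2)$ pass through the points $(\pm1:\pm1:1)$. The quartics
$$ Q_1 Q_2 \,=\, -\epsilon z^4 \qquad {\rm and} \qquad Q_i\, Q_{-i} \,=\, (x^2-z^2)^2+(y^2-z^2)^2 \,=\, \epsilon z^4 $$
are MM-curves. Their skeleton has two vertices and four parallel edges. In the second case, no component of the special fiber is real. The curve $Q_1 Q_{-2} = 0$ has the same planar dual graph, but we shall see that none of its smoothings is maximal.
\end{example}

\begin{example}[$g=4$]
A curve whose skeleton is $K_{3,3}$ can have four ovals but never five. This holds for all edge lengths, and no action of complex conjugation on the graph allows a fifth oval. The reason is that $K_{3,3}$ embeds in the projective plane but not in the sphere.
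\end{example}

\begin{example}[$g=5$] \label{ex:cube}
Label the faces of the cube by $0,\ldots,5$, with opposite pairs $01$, $23$, $45$. In the hyperplane $x_0+\cdots+x_5=0$ we construct a family whose equations begin with
$$ x_0x_1 + \epsilon (x_2{+}x_3)(x_4{+}x_5), \quad x_2x_3 + \epsilon (x_0{+}x_1)(x_4{+}x_5), \quad x_4x_5 + \epsilon (x_0{+}x_1)(x_2{+}x_3). $$
The higher terms have integer coefficients, computed from walks on the cube. The members of this family are smooth canonical curves with six ovals for all real $\epsilon$ with $0 < \epsilon \leq 1$.
\end{example}

A {\em tropical curve} is a connected graph $G$, with loops and parallel edges allowed, together with positive edge lengths in the value group of $R$ and integer vertex weights $g_v \geq 0$ satisfying $2g_v-2+\deg(v)>0$. Its genus is $g = b_1(G)+\sum_v g_v$. The {\em Euler genus} $\eg(G)$ is the minimum of $2-\chi(S)$ over all closed connected surfaces $S$, orientable or not, into which $G$ embeds. It vanishes exactly for planar graphs. Our first result is the sharp form of Harnack's bound for a given skeleton.

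\begin{theorem} \label{thm:main}
Let $\Gamma$ be any tropical curve of genus $g \geq 2$, with underlying graph $G$, and let $r \geq 1$. A smooth curve over $R$ with skeleton $\Gamma$ and exactly $r$ ovals exists if and only if
\begin{equation} \label{eq:bound}
r \,\,\leq\,\, g+1-\eg(G).
\end{equation}
In that case, such curves form a full-dimensional subset of $\MM_g(R)$. In particular, the skeleta of MM-curves are precisely the planar tropical curves with all weights zero.
\end{theorem}

Theorem \ref{thm:classify} refines the last sentence. For every special fiber, it gives necessary and sufficient inequalities for a smoothing of any order to be an MM-curve.

Our second main result returns to the graphs of \cite{KSV} and makes the MM-cone global.

\begin{theorem} \label{thm:cone}
Let $G$ be a trivalent $3$-connected simple planar graph of genus $g$. There is an explicit family of real curves $C_u$, for $u \in \RR_{>0}^{3g-3}$, with canonical map given by the convergent series (\ref{eq:omega}), such that the following holds.
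\begin{enumerate}
\item[(1)] Each $C_u$ is an M-curve, and each M-curve of genus $g$ over $\RR$ is isomorphic to some $C_u$.
\item[(2)] For $u$ in the cube $(0,1]^{3g-3}$, the canonical map embeds $C_u$ in $\PP^{g-1}$, and $C_u$ determines the pair $(G,u)$ among all such pairs, up to isomorphism. The constant $1$ cannot be increased.
\item[(3)] The embedded family extends analytically to $u=0$, with $C_0 = C_G$. Over the convergent real Puiseux series, the MM-curves in $\PP^{g-1}$ with special fiber $C_G$ are exactly the curves $A \cdot C_u$, where $A \in {\rm PGL}(g)$ reduces to the identity and all $u_e$ are positive infinitesimals. The pair $(A,u)$ is unique.
\end{enumerate}
\end{theorem}

Thus a vector $(\xi,\lambda)$ in the MM-cone has the distinguished lift $({\rm Id}+\epsilon \xi) \cdot C_{\epsilon \lambda}$. Example \ref{ex:cube} shows the case $\xi=0$, $\lambda = (1,\ldots,1)$. The coefficients of these lifts are convergent series, and we do not claim that they are algebraic. Infinite series cannot be avoided: by Theorem \ref{thm:rational}, every vector in the MM-cone has a lift over $\RR(\epsilon)$ if $g \leq 15$, but almost none does if $g \geq 22$.

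Several of our tools are known. Stable real curves were studied by Sepp\"al\"a \cite{Sep}. Bertrand, Brugall\'e and Renaudineau \cite{BBR} described real structures above trivalent graphs with involution, and the count of sign vectors in Theorem \ref{thm:classify} extends their version of Haas' theorem. Our gluing equations are those of Ihara and Nakamura \cite{IN}. Their parameters are shear coordinates \cite{Fock}, while $u$ encodes the length coordinates on Teichm\"uller space \cite{Luo}. Series of the type (\ref{eq:omega}) go back to Burnside \cite{Bur}, and expansions of differentials near nodal curves are found in \cite{HN, Ich}. Manjunath \cite{Man} studied smoothings of planar graph curves from the tropical side.

Section \ref{sec2} counts ovals by means of ribbon surfaces. Section \ref{sec3} proves Theorem \ref{thm:main}, and Section \ref{sec4} classifies MM-curves. The curves $C_u$ are built in Section \ref{sec5}, where we prove Theorem \ref{thm:cone}. Section \ref{sec6} turns this construction into equations.

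\section{Real Smoothings of Stable Curves}
\label{sec2}

The valuation ring $\OO \subset R$ consists of the elements that are bounded by real numbers. Its maximal ideal $\mathfrak{m}$ consists of the infinitesimals, and its residue field is $\RR$. The valuation extends uniquely to the algebraically closed field $R[i]$. An {\em oval} of a curve over $R$ is a semialgebraically connected component of its set of $R$-points.

Let $Y$ be a smooth projective curve of genus $g \geq 2$ over $R$. It has a unique stable model over $\OO[i]$, by \cite{DM}. Uniqueness makes conjugation act on this model. Since the model is canonically polarized, it descends to $\OO$. Its special fiber is a stable curve $X_0$ over $\RR$. By {\em components} of $X_0$ we mean the components of its normalization over $\CC$. They are the vertices of the dual graph $G$, and their genera are the weights $g_v$.

Conjugation induces an involution $\tau$ of $G$. There are three kinds of nodes. A {\em crossing} is a real node with two real branches, and $\tau$ fixes its edge pointwise. A {\em solitary node} is a real node with conjugate branches, and $\tau$ reverses its edge. The {\em non-real} nodes come in pairs.

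Embed $X_0$ tricanonically, and let $x_0$ be its point in the Hilbert scheme $H$. By \cite[\S 1]{DM}, $H$ is smooth at $x_0$ and the universal family is versal there. The Morse lemma with parameters puts this family, near the node $e$, into the form
\begin{equation} \label{eq:local}
xy = t_e \ \ \hbox{(crossing or non-real node)}, \qquad x^2+y^2 = t_e \ \ \hbox{(solitary node)}.
\end{equation}
Here $t_e$ is a Nash function, that is, a semialgebraic analytic function, near $x_0$. For real nodes, $t_e$ and the coordinates $x,y$ are real. For non-real nodes we arrange that $t_{\tau e} = \overline{t_e}$. By versality, the real $t_e$, together with the real and imaginary parts of one $t_e$ from each non-real pair, extend to a system of Nash coordinates at $x_0$.

Every curve $Y$ with stable reduction $X_0$ is given by a point of $H(\OO)$ that reduces to $x_0$. Nash functions and Nash charts extend from $\RR$ to $R$, so the $t_e$ can be evaluated at such points. Their values can be prescribed freely in $\mathfrak{m}$, or in $\mathfrak{m}[i]$ for one node from each non-real pair. The curve is smooth when all $t_e$ are non-zero, and then the edge $e$ of its skeleton has length $\val(t_e)$; see \cite{ACP}.

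A {\em ribbon surface} of a finite graph is a compact surface made from one disk for each vertex and one band for each edge. The bands may be attached in any cyclic order, and they may be twisted. Let $B$ be the graph whose vertices are the ovals of the normalization of $X_0$ and whose edges are the crossings. Fill each of these ovals with a disk. Smoothing a crossing $e$ changes the ovals in the same way as attaching a band at the two preimages of $e$. The two signs of $t_e$ give the two possible bands, which differ by a half twist. Hence the signs determine a ribbon surface $N_t$ of $B$. Its cyclic orders are dictated by $X_0$.

\begin{proposition} \label{prop:count}
The number of ovals of $\,Y$ is the number of boundary circles of $N_t$ plus the number of solitary nodes with $t_e>0$.
\end{proposition}

\begin{proof}
First consider smooth fibers over real points in a small ball around $x_0$. Away from neighborhoods of the nodes, the family of real loci is trivial by Ehresmann's theorem. Near the nodes it is given by (\ref{eq:local}). A crossing contributes the two sides of its band. A solitary node contributes a circle if $t_e>0$ and nothing if $t_e<0$. Non-real nodes contribute nothing. This proves the formula over $\RR$. The points of the ball with given signs form a semialgebraic set on which the number of ovals is constant. By semialgebraic triviality \cite[Theorem 9.3.2]{BCR} and the Tarski--Seidenberg principle, the same number occurs on the extension of this set to $R$.
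\end{proof}

For $X_0=C_G$, this is the count by edge pairings in \cite[Section 3]{KSV}. In that case we may also take $H$ to be the Hilbert scheme of canonical curves. Indeed, that scheme is smooth at $C_G$ and the differentials $dt_e$ are independent, by \cite[Lemmas 4.1 and 4.4]{KSV}.

\section{Ribbon Surfaces and Euler Genus}
\label{sec3}

For a finite graph $K$, let $f(K)$ be the largest number of boundary circles on a ribbon surface of $K$. This number is additive over connected components, and it is unchanged by subdividing edges. Capping the boundary circles gives a cellular embedding of $K$. For connected graphs, the Euler genus is attained by a cellular embedding \cite{MT}, so Euler's formula yields
\begin{equation} \label{eq:f}
f(K) \,=\, b_1(K)+1-\eg(K).
\end{equation}
The surface $N_t$ sees only the crossings. To bound the number of ovals, we must build a ribbon surface for all of $G$ that accounts for the solitary nodes as well. This takes two lemmas.

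\begin{lemma} \label{lem:identify}
Identifying two vertices of a graph lowers $f$ by at most one.
\end{lemma}

\begin{proof}
Join the two disks by a new band, and regard the union as one disk. Attaching a band changes the number of boundary circles by at most one.
\end{proof}

\begin{lemma} \label{lem:double}
Let $\widehat K \to K$ be an unbranched double cover of finite graphs, and fix $n$ leaves of $K$. Form $K'$ from $\widehat K$ by identifying the two preimages of each of these leaves. Then $f(K') \geq n$.
\end{lemma}

\begin{proof}
Take any ribbon surface $N$ of $K$, and pull it back to a ribbon surface of $\widehat K$. On the disk of each chosen leaf, mark a short closed arc in $\partial N$. Glue the two preimages of each marked arc by the deck transformation. Two disks glued along a boundary arc form a disk, so the result is a ribbon surface of $K'$. The complement of the marked arcs in $\partial N$ consists of $n$ open arcs and possibly some circles. The two preimages of each open arc are now joined at both ends, so they form a boundary circle.
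\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $Y$ has skeleton $\Gamma$ and $r$ ovals. Let $a$ be the number of solitary nodes of $X_0$. Proposition \ref{prop:count} gives $r \leq f(B)+a$.

Let $G' \subset G$ be the subgraph of real components and crossings. A real component $v$ has at most $g_v+1$ ovals. So $G'$ arises from $B$ by at most $\sum g_v$ identifications of vertices, followed by adding isolated vertices. Lemma \ref{lem:identify} shows that $f(G') \geq f(B)-\sum g_v$.

The fixed locus of $\tau$ consists of $G'$ and the midpoints of the $a$ solitary edges. Remove it from $G$, and end each loose half-edge with a new leaf. We get a graph $\widehat K$ on which $\tau$ acts freely. It has $2a$ new leaves from the midpoints, and $2m$ new leaves from vertices of $G'$, for some $m$. Identify each new leaf with its image under $\tau$. By Lemma \ref{lem:double}, the resulting graph satisfies $f(K') \geq a+m$. Up to subdivision, $G$ is obtained from the disjoint union of $G'$ and $K'$ by $m$ identifications. Therefore
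$$ f(G) \,\geq\, f(G')+f(K')-m \,\geq\, f(B)+a-\sum g_v \,\geq\, r - \sum g_v. $$
In light of (\ref{eq:f}), this is the inequality (\ref{eq:bound}).

For the converse, we note that every number in $\{1,\ldots,f(G)\}$ is the number of boundary circles of some ribbon surface of $G$. Indeed, if there are at least two circles, then some band has different circles on its two sides, because $G$ is connected. Twisting that band merges them. Hence any $r \geq 1$ satisfying (\ref{eq:bound}) can be written as $r = r_0+\sum_v (r_v-1)$, where $1 \leq r_v \leq g_v+1$ and some ribbon surface $N$ of $G$ has $r_0$ boundary circles.

For each vertex $v$, take the real curve $y^2=-p_v(x)$, where $p_v$ is monic and squarefree of degree $2g_v+2$ with $2r_v$ real roots. It has genus $g_v$ and $r_v$ ovals. On one oval, mark a point for each half-edge at $v$, in the cyclic order given by $N$. Gluing these points gives a real stable curve $X_0$ whose nodes are all crossings. Its graph $B$ is $G$ plus $\sum (r_v-1)$ isolated vertices. Choose the signs of the $t_e$ so that $N_t$ is $N$ plus isolated disks, and let $\val(t_e)$ be the length of $e$ in $\Gamma$. By Proposition \ref{prop:count}, the resulting curves have $r$ ovals. Prescribing signs and valuations defines a non-empty subset of $H(R)$ that is open in the order topology. Its image in $\MM_g(R)$ therefore contains a semialgebraic set of dimension $3g-3$.
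\end{proof}

\begin{remark}
The value $r=0$ occurs if and only if $\Gamma$ has an involution that preserves lengths and weights and fixes no half-edge. Necessity holds because a crossing forces an oval. Conversely, given such an involution, place conjugate curves at exchanged vertices and real curves without real points at fixed vertices. Glue them along conjugate pairs of points, and take $t_e<0$ at all solitary nodes.
\end{remark}

\section{Sign Conditions at the Hilbert Scheme}
\label{sec4}

We now fix a real stable curve $X_0$ whose components all have genus zero. Its smoothings are Mumford curves, and every Mumford curve over $R$ of genus $g \geq 2$ arises in this way. A real component is either $\PP^1_\RR$ or an {\em empty conic}, with no real points. The former are the vertices of $B$.

We define a graph $T$. It has one vertex for each connected component of $B$, one for each empty conic, and one for each pair of conjugate components. Its edges are the pairs of non-real nodes. The graph $T$ is connected, because it arises from $G/\tau$ by contracting the images of the real nodes.

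Call two edges of $B$ that are not bridges {\em equivalent} if they lie on the same cycles. Let $d$ be the number of edges of $B$ minus the number of equivalence classes. Thus $d=0$ exactly when $B$ has no edge cut of size one or two.

\begin{theorem} \label{thm:classify}
A smooth curve $Y$ with stable reduction $X_0$ is an MM-curve if and only if
\begin{enumerate}
\item[(a)] no component of $X_0$ is an empty conic, and $T$ is a tree;
\item[(b)] $t_e>0$ at every solitary node;
\item[(c)] every connected component of $N_t$ is a sphere with holes.
\end{enumerate}
Hence $X_0$ is the reduction of an MM-curve if and only if (a) holds and $B$ has a planar embedding in which the cyclic order at each vertex is, up to reversal, the order of the crossings on that real line. In this case, exactly $2^d$ sign vectors at the real nodes give MM-curves.
\end{theorem}

\begin{proof}
Suppose that $X_0$ has $c_0$ empty conics, $c_1$ real lines and $c_2$ pairs of conjugate components. Let it have $n_1$ crossings, $n_2$ pairs of non-real nodes, and $a$ solitary nodes, of which $a_-$ satisfy $t_e<0$. Let $N_t$ have $b$ connected components and $r_0$ boundary circles. Cap these circles, and let $k \geq 0$ be the sum of $2-\chi$ over the resulting closed surfaces. Then
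$$ \begin{aligned}
g &= n_1+a+2n_2-c_0-c_1-2c_2+1, & \qquad r &= r_0+a-a_-, \\
2b-k &= c_1-n_1+r_0, & b_1(T) &= n_2-b-c_0-c_2+1,
\end{aligned} $$
where $r$ is the number of ovals of $Y$. These four equations imply
$$ g+1-r \,\,=\,\, c_0+2\,b_1(T)+a_-+k. $$
All terms on the right are non-negative. This proves the first assertion. The second follows because all signs can be chosen freely.

It remains to count the sign vectors satisfying (c), given that one exists. Condition (c) says that the intersection form on $H_1(N_t,\ZZ/2) = H_1(B,\ZZ/2)$ vanishes. We view classes $\alpha,\beta$ as sets of edges. Twisting the band $e$ changes their intersection number exactly when $e \in \alpha \cap \beta$. So, changing the signs on a set $S$ preserves (c) if and only if $|S \cap \alpha \cap \beta|$ is even for all $\alpha,\beta$. We claim that this happens if and only if $S$ meets each equivalence class in an even number of edges. There are $2^d$ such sets.

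Each $\alpha \cap \beta$ is a union of equivalence classes, so it suffices to write each class in this form. For a loop $e$, take $\alpha=\beta=\{e\}$. Otherwise, let $v,v'$ be the ends of $e$. The other edges in the class of $e$ are those that separate $v$ from $v'$ in $B \backslash e$. Double these edges and apply Menger's theorem. We obtain two paths from $v$ to $v'$ in $B \backslash e$ that share precisely these edges. Adding $e$ to both paths gives $\alpha$ and $\beta$.
\end{proof}

\begin{corollary} \label{cor:orthant}
Let $G$ be a trivalent $3$-connected simple planar graph. After replacing some $t_e$ by $-t_e$, a curve over $R$ with special fiber $C_G$ is an MM-curve if and only if all $t_e$ are positive.
\end{corollary}

\begin{proof}
Here $B=G$, the tree $T$ is a point, and $d=0$. Three points on a circle have only one cyclic order up to reversal.
\end{proof}

The hyperplanes in \cite[Section 4]{KSV} consist of the first-order deformations that keep a given node, so they are the kernels of the $dt_e$. The MM-cone is the linearization $\{dt_e>0\}$ of Corollary \ref{cor:orthant}. Its lifts have $\val(t_e)=1$, so all edges of their skeleta have equal length.

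\begin{example}[$g=3$]
In Example \ref{ex:pencil}, the ellipses $Q_1$ and $Q_2$ visit the four base points in the same order. The hyperbola $Q_{-2}$ visits them in a different order, so (c) fails for all smoothings of $Q_1Q_{-2}=0$. For $Q_iQ_{-i}=0$, the graph $B$ is empty and $T$ is a point.
\end{example}

\section{Integrating the MM-Cone}
\label{sec5}

From now on, $G$ is a trivalent $3$-connected simple graph in the oriented sphere, with faces $0,1,\ldots,g$. For a half-edge $h$, we write $h^+$ and $h^-$ for the next and previous half-edge at the same vertex. The opposite half-edge is $\bar h$, its neighbors are $\bar h^{\pm}$, and $e$ denotes the edge $\{h,\bar h\}$.

Take one real projective line $L_v$ for each vertex $v$, with a marked point for each half-edge at $v$. Let $z_h$ be the coordinate with values $0,\infty,1$ at $h,h^+,h^-$. Then $z_{h^+} = 1/(1-z_h)$. Given $u \in \RR_{>0}^{3g-3}$, we define positive numbers $y_h$ and $q_e$ by
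\begin{equation} \label{eq:yq}
y_h \,=\, \frac{u_e}{1+y_{h^-}} \qquad {\rm and} \qquad q_e \,=\, \frac{y_h\, y_{\bar h}}{u_e} \,=\, \frac{u_e}{(1+y_{h^-})(1+y_{\bar h^-})}.
\end{equation}
At each vertex, the first equation asks for a fixed point of a composition of three decreasing maps $y \mapsto u_e/(1+y)$. Hence it has a unique positive solution, which is analytic in $u$. We shall glue the lines by the M\"obius maps
\begin{equation} \label{eq:glue}
z_h \, z_{\bar h} \,=\, -q_e.
\end{equation}
These maps, and all our coordinate changes, preserve the upper half-plane.

Let $I_h$ be the real interval $\{z_h < -y_h\}$. We label it by the face between $h$ and $h^+$. In the coordinate $z_h$, the three intervals on $L_v$ are
\begin{equation} \label{eq:three}
I_h = (-\infty,-y_h), \qquad I_{h^-} = (0,\,y_h/u_e), \qquad I_{h^+} = (1,\,1+1/y_{h^+}).
\end{equation}
Their closures are disjoint, since $y_h/u_e<1$. They are separated by the three {\em gaps} $J_h = \{-y_h \leq z_h \leq 0\}$. By (\ref{eq:yq}), the map (\ref{eq:glue}) sends $I_{\bar h}$ onto $I_{h^-}$ and $I_{\bar h^-}$ onto $I_h$. This respects the labels.

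Two intervals $I=(a,b)$ and $I'=(a',b')$ with disjoint closures have the M\"obius invariant
\begin{equation} \label{eq:delta}
\delta(I,I') = \frac{(a'-b)(b'-a)}{(b-a)(b'-a')}, \qquad {\rm with} \quad \int_I \int_{I'} \frac{dx\,dx'}{(x-x')^2} \,=\, \log\Bigl(1+\frac{1}{\delta(I,I')}\Bigr).
\end{equation}
It equals $\sinh^2(\ell/2)$, where $\ell$ is the distance between the hyperbolic geodesics over $I$ and $I'$. From (\ref{eq:three}) we get $\delta(I_h,I_{h^-})=u_e$.

Let $D_h$ be the open disk $|z_h+y_h| < y_h \sqrt{1+1/u_e}$. It contains $J_h$. Its boundary is the circle orthogonal to the real line and to the geodesics over $I_h$ and $I_{h^-}$, and it meets both intervals. In the coordinate $z_h$, the circle $\partial D_{h^+}$ is also centered at $-y_h$. It is larger than $\partial D_h$ because it meets $I_{h^+}$, and $D_{h^+}$ is its exterior. Hence the three disks in $L_v(\CC)$ have disjoint closures. The map (\ref{eq:glue}) sends $\partial D_{\bar h}$ onto $\partial D_h$, and it sends $D_{\bar h}$ to the exterior of $D_h$.

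We define $C_u$ by removing all disks $D_h$ and gluing the boundary circles by (\ref{eq:glue}). This is a compact Riemann surface of genus $g$ with a complex conjugation.

\begin{proof}[Proof of Theorem \ref{thm:cone} (1)]
The upper halves of the pieces form a ribbon surface $P_u$ for the planar embedding of $G$. Its boundary is the real locus of $C_u$. So there is one oval $O_j$ for each face $j$, and $C_u$ is an M-curve.

The geodesics over (\ref{eq:three}) cut each upper piece into a right-angled hexagon and three half-strips. The hexagons form a compact hyperbolic surface with geodesic boundary, and the half-strips form funnels. This exhibits the complete hyperbolic metric on the interior of $P_u$. The hexagons meet along geodesic arcs, called {\em seams}, whose lengths satisfy $\sinh^2(\ell_e/2)=u_e$.

Conversely, each half of an M-curve of genus $g$ is a sphere with $g+1$ holes. The convex core of its hyperbolic metric can be cut into right-angled hexagons in the pattern of $G$, and it is determined by the lengths $\ell_e$ of the seams \cite[\S 1.4]{Luo}. Hence that half is conformally equivalent to $P_u$, for $u_e = \sinh^2(\ell_e/2)$. Schwarz reflection extends this to an isomorphism with $C_u$.
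\end{proof}

The universal cover of $G$ is a plane tree. Composing the maps (\ref{eq:glue}), we identify the lines at all its vertices with one line $L_v$. Each complementary region of the tree then receives a well-defined interval in $L_v$, labeled by a face of $G$. These intervals are the lifts of the ovals under the uniformization of $C_u$ by the Schottky group $\Pi \simeq \pi_1(G)$ in ${\rm PSL}_2(\RR)$. The endpoints of an interval are the fixed points of its stabilizer, which is infinite cyclic.

We list the intervals as follows. A {\em walk} is a sequence $w=(h_1,\ldots,h_k)$ of half-edges, with $k \geq 1$ and $h_{s+1} \in \{\bar h_s^+,\bar h_s^-\}$. It {\em starts} in the face labeling $I_{h_1^+}$, and it {\em ends} in the face labeling $I_{\bar h_k^+}$. Let $I_w = (a_w,b_w)$ be the interval $I_{\bar h_k^+}$, written in the coordinate $z_{h_1}$. It is computed from
\begin{equation} \label{eq:recursion}
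I_{(h)} = \Bigl(-q_e,\,\frac{-q_e\, y_{\bar h^+}}{1+y_{\bar h^+}}\Bigr) \qquad {\rm and} \qquad z_h \,=\, q_e\,(z_{\bar h^-}-1) \,=\, \frac{q_e\, z_{\bar h^+}}{1-z_{\bar h^+}}.
\end{equation}
The intervals in $L_v$ are the three in (\ref{eq:three}) and the $I_w$ with $h_1$ at $v$. Two distinct regions of the tree either share an edge or are joined by a unique shortest path. So, modulo $\Pi$, the ordered pairs of distinct intervals are those along an edge $e$, with $\delta = u_e$, and the pairs $(I_{h_1^+},I_w)$. We set $\delta_w = \delta(I_{h_1^+},I_w)$.

\begin{lemma} \label{lem:cross}
The intervals in $L_v$ are pairwise disjoint. If the walk $w$ begins with $h \in e$, then $I_w \subset J_h$ and $\,\delta_w > 1/u_e$.
\end{lemma}

\begin{proof}
The map (\ref{eq:glue}) identifies $J_h$ with the disjoint union of $J_{\bar h^-}$, $I_{\bar h^+}$ and $J_{\bar h^+}$. Disjointness and $I_w \subset J_h$ follow by induction on the length of walks. By the integral in (\ref{eq:delta}), enlarging the intervals strictly decreases $\delta$. Hence $\delta_w > \delta\bigl((-y_h,0),(y_h/u_e,\infty)\bigr) = 1/u_e$.
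\end{proof}

\begin{proposition} \label{prop:forms}
For every $u \in \RR_{>0}^{3g-3}$ and every face $j$, the series
\begin{equation} \label{eq:omega}
\omega_j \,\,= \sum_{(a,b) \ {\rm labeled} \ j} \Bigl( \frac{1}{z-b}-\frac{1}{z-a} \Bigr) dz
\end{equation}
converges to a real holomorphic $1$-form on $C_u$. The forms $\omega_0,\ldots,\omega_g$ span $H^0(C_u,K)$, and their only linear relation is $\omega_0+\cdots+\omega_g=0$.
\end{proposition}

\begin{proof}
Each term is determined by its poles and residues, so it is independent of the coordinate $z$. The intervals $I_w$ with $h_1=h$ lie in the compact subset $J_h$ of $D_h$, and their total length is at most $y_h$. This gives absolute and uniform convergence near the complement of the disks. The gluing maps preserve the collection of labeled intervals, so $\omega_j$ is defined on $C_u$.

The only intervals with exactly one endpoint in $D_h$ are $I_h$ and $I_{h^-}$. Hence the period of $\omega_j$ along $\partial D_h$ is $2\pi i$ if $j$ labels $I_h$, it is $-2\pi i$ if $j$ labels $I_{h^-}$, and it is zero otherwise. Let $A_j$ be the signed sum of the circles $\partial D_h$ along a path from face $0$ to face $j$ in the dual graph. Up to a common sign, $A_1,\ldots,A_g$ and $O_1,\ldots,O_g$ form a symplectic basis of homology. The $A$-periods of $\omega_1,\ldots,\omega_g$ form $2\pi i$ times the identity matrix, and those of $\sum_j \omega_j$ vanish. The claim follows.
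\end{proof}

Thus $(\omega_0:\cdots:\omega_g)$ is the canonical map of $C_u$ into $\PP^{g-1} = \{x_0+\cdots+x_g=0\}$.

\begin{proof}[Proof of Theorem \ref{thm:cone} (2)]
Suppose that all $u_e \leq 1$. By Lemma \ref{lem:cross}, the pairs of intervals with $\delta \leq 1$ are exactly those along edges. A conformal or anticonformal isomorphism between two surfaces $P_u$ lifts to an isometry of the hyperbolic plane that matches the intervals and preserves $\delta$. It therefore maps seams to seams and hexagons to hexagons. Hence the real curve $C_u$ determines $(G,u)$.

Suppose that $C_u$ has a hyperelliptic involution $\iota$. It commutes with conjugation and acts by $-1$ on homology. The only relation among the classes of $O_0,\ldots,O_g$ is that they sum to zero. So $\iota$ maps each oval to itself and reverses it. Composing $\iota$ with conjugation gives an anticonformal automorphism of $P_u$ that preserves each oval. Two faces of $G$ share at most one edge, so it preserves each seam, and hence each hexagon. But an isometry of a hexagon that preserves each of three alternate sides preserves orientation. This contradiction shows that the canonical map is an embedding.

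For optimality, take four equal and equally spaced arcs on the boundary of the hyperbolic disk. If $\delta=s$ for neighboring arcs, then (\ref{eq:delta}) gives $\delta=1+2s$ for opposite arcs. The geodesics over the arcs and the common perpendiculars of neighbors bound an octagon. Glue two copies along the four perpendiculars. Cut the two copies along the two different perpendiculars between opposite arcs. This yields $C_u$ for $G=K_4$ and $u=(s,s,s,s,1+2s,1+2s)$. Exchanging the copies and conjugating gives a holomorphic involution with eight fixed points. So this genus three curve is hyperelliptic for every $s>0$.
\end{proof}

To reach $u=0$ we allow complex parameters.

\begin{lemma} \label{lem:series}
The functions $y_h,q_e,a_w,b_w,1/\delta_w$ are given by series in $\ZZ[[u]]$ without constant term, convergent on the polydisk $|u_e|<1/16$. If $w$ has edges $e_1,\ldots,e_k$, then $b_w-a_w$ and $1/\delta_w$ both equal $u_{e_1} \cdots u_{e_k}$ times a series with constant term $1$. On that polydisk, $\sum_w \log(1+1/\delta_w)$ converges uniformly, and so does (\ref{eq:omega}) outside the disks $|z_h| \leq 1/3$.
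\end{lemma}

\begin{proof}
The first equation in (\ref{eq:yq}) defines a contraction of the set $\{|y_h| \leq 1/8 \hbox{ for all } h\}$. Iterating it gives the series $y_h$, and we find $|q_e| \leq 4/49 < 1/12$. The two M\"obius maps in (\ref{eq:recursion}) then send $\{|z| \leq 1/2\}$ into $\{|z| \leq 1/8\}$, with derivative at most $1/3$ in absolute value. By induction, $|a_w|,|b_w| \leq 1/8$ and $|b_w-a_w| \leq 3^{-k}$. Each step multiplies $b_w-a_w$ by $q_e$ times an integer series with constant term $1$. With $y=y_{h_1^+}$, we have
\begin{equation} \label{eq:deltaw}
\frac{1}{\delta_w} \,=\, \frac{b_w-a_w}{(1-b_w)(1+y-a_w y)}.
\end{equation}
Only $2^{k-1}$ walks of length $k$ begin with a given half-edge, so both sums converge geometrically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone} (3)]
For $u$ in the polydisk, remove the disks $|z_h| \leq 1/3$ from the lines. For each edge, glue in the set $\{z_hz_{\bar h}=-q_e,\ |z_h|,|z_{\bar h}|<1/2\}$. This gives a proper flat analytic family of stable curves, compatible with conjugation. For small positive $u$ its fiber is $C_u$, because $\partial D_h$ is then a core circle of the inserted annulus. The fiber at $u=0$ is the abstract graph curve.

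The global sections of the dualizing sheaves form a vector bundle of rank $g$. At $u=0$ such a section is determined by its residues at the nodes. Hence, near $u=0$, there are unique sections whose periods around the annuli are those in the proof of Proposition \ref{prop:forms}, and these depend holomorphically on $u$. They agree with (\ref{eq:omega}) for positive $u$, and thus for all small $u$, by Lemma \ref{lem:series}. At $u=0$, the vertex with faces $i,j,k$ is mapped onto the line $x_i+x_j+x_k=0$ on which all other coordinates vanish. This is the canonical embedding $C_G$ of \cite{BE}. So nearby fibers are embedded too.

We obtain an analytic map $(A,u) \mapsto A \cdot C_u$, defined near $({\rm Id},0)$, to the Hilbert scheme of canonical curves. That scheme is smooth of dimension $g^2+3g-4$ at $C_G$, by \cite[Section 4]{KSV}. Suppose that $(\xi,\lambda)$ is in the kernel of the differential. Then no node is smoothed to first order. Since $q_e$ is $u_e$ times a unit, this forces $\lambda=0$. The vector field $\xi$ is then tangent to $C_G$. It vanishes at the three nodes of each line, hence on all of $C_G$. Since $C_G$ is connected and spans $\PP^{g-1}$, we get $\xi=0$. So our map is a local analytic isomorphism, defined over $\RR$.

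Consequently, each curve over the convergent Puiseux series with special fiber $C_G$ is uniquely $A \cdot C_u$, with $(A,u)$ reducing to $({\rm Id},0)$. In this chart, $t_e$ is $u_e$ times a unit. Positive $u$ give M-curves by part (1). By Corollary \ref{cor:orthant}, no other signs do.
\end{proof}

\section{Equations and Computations}
\label{sec6}

The monomials $x_ix_j$ with $i<j$ form a basis for the quadrics on the hyperplane $\sum x_i=0$. For distinct faces $i,j$ we define
\begin{equation} \label{eq:Lambda}
\Lambda_{ij}(u) \,\,= \sum_{e \ {\rm between}\ i \ {\rm and}\ j} \!\!\! \log\Bigl(1+\frac{1}{u_e}\Bigr) \,\,+ \sum_{w \ {\rm from}\ i \ {\rm to}\ j} \!\! \log\Bigl(1+\frac{1}{\delta_w}\Bigr).
\end{equation}
The first sum has at most one term. The summands are those of Basmajian's identity \cite{Bas}. If the edge $e$ lies between the faces $k$ and $l$, then we write $m_e = x_kx_l$ and $\Lambda_e=\Lambda_{kl}$. The third faces at its two endpoints are said to be {\em joined} by $e$.

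\begin{theorem} \label{thm:quadrics}
For every $u \in \RR_{>0}^{3g-3}$, a quadric $\sum_{i<j} a_{ij}x_ix_j$ vanishes on the canonical image of $C_u$ if and only if $\,\sum_{i<j} a_{ij}\, \partial \Lambda_{ij}/\partial u_e = 0$ for all edges $e$. For $u$ near $0$, these quadrics have a basis indexed by the pairs of non-adjacent faces:
\begin{equation} \label{eq:quadrics}
Q_{ij} \,\,=\,\, x_ix_j + \sum_e c_{ij}^e(u)\, m_e \,\,=\,\, x_ix_j \,+ \!\sum_{e \ {\rm joins}\ i,j}\! u_e\, m_e \,+\, O(u^2).
\end{equation}
The coefficients $c_{ij}^e \in \ZZ[[u]]$ are determined by $\,d\Lambda_{ij}+\sum_e c_{ij}^e \,d\Lambda_e=0$.
\end{theorem}

\begin{proof}
The oval $O_i$ is the quotient of an interval $I$ labeled $i$ by its stabilizer. That group acts freely on the intervals labeled $j \neq i$. The term of (\ref{eq:omega}) for such an interval $I'$ is $\bigl(\int_{I'} (z-x)^{-2}dx\bigr)dz$, which is positive on $I$. Summing over the orbit of $I'$ and integrating over $O_i$ gives the double integral in (\ref{eq:delta}). Hence $\Lambda_{ij} = \int_{O_i}\omega_j$, and in particular (\ref{eq:Lambda}) converges.

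By the proof of Proposition \ref{prop:forms}, the integrals $\int_{O_i}\omega_j$ with $1 \leq i,j \leq g$ form a constant multiple of the period matrix. The cotangent space of Teichm\"uller space is $H^0(C_u,2K)$. Rauch's formula \cite{Rauch} says that the differential of the $(i,j)$ entry is a fixed non-zero multiple of $\omega_i\omega_j$. Since the forms sum to zero, and so do the classes of the ovals, this extends to the index $0$. Thus $\sum a_{ij}\omega_i\omega_j=0$ if and only if $\sum a_{ij}\,d\Lambda_{ij}=0$ on Teichm\"uller space.

We must check that the $\partial/\partial u_e$ span the complex tangent space. Marked Schottky groups, up to conjugacy, form a complex manifold that is locally isomorphic to Teichm\"uller space \cite{Bers}. The functions $\delta(I_h,I_{h^-})$ are cross-ratios of fixed points, so they are holomorphic on this manifold. They restrict to the coordinates $u_e$ on our family. Hence the $3g-3$ vectors $\partial/\partial u_e$ are independent over $\CC$. This proves the first assertion.

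By Lemma \ref{lem:series}, all $u_e\,\partial \Lambda_{ij}/\partial u_e$ lie in $\ZZ[[u]]$. The square matrix $(u_{e'}\,\partial \Lambda_e/\partial u_{e'})$ has constant term $-{\rm Id}$, so it is invertible over $\ZZ[[u]]$. This determines the $c_{ij}^e$ and shows that the $Q_{ij}$ form a basis. For non-adjacent faces, the linear part of $\Lambda_{ij}$ comes from walks of length one. It is the sum of $u_e$ over the edges joining $i$ and $j$. This gives (\ref{eq:quadrics}).
\end{proof}

The linear terms in (\ref{eq:quadrics}) are edge flips, familiar from deformations of Stanley--Reisner schemes \cite{AC}. For the cube they give Example \ref{ex:cube}.

\begin{example}[Associahedron, $g=8$]
The faces are the nine diagonals of a hexagon, and non-adjacent faces are crossing diagonals. We write $p_{ab}$ for the coordinates, and we set all $u_e=\epsilon$. Up to dihedral symmetry and modulo $\epsilon^2$, the $15$ quadrics are
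$$ p_{13}p_{24}+\epsilon\, p_{14}(p_{15}+p_{46}), \qquad p_{13}p_{25}+\epsilon\, p_{15}p_{35}, \qquad p_{14}p_{25}+\epsilon\, p_{15}p_{24}. $$
After negating $p_{14},p_{25},p_{46}$, this is the tangent vector found by computer in \cite[Example 6.3]{KSV}, modulo the ideal of $C_G$. Theorem \ref{thm:quadrics} supplies all higher terms.
\end{example}

The ideal of $C_G$ can have generators of higher degree. The next procedure lifts these too.

\begin{algo} \label{alg:lift}
The {\bf input} is $G$, a vector $\lambda \in \RR_{>0}^{3g-3}$, and an order $n$. The {\bf output} is a list of generators for the ideal of the MM-curve $C_{\epsilon\lambda}$, modulo $\epsilon^{n+1}$.
\begin{enumerate}
\item Set $u=\epsilon\lambda$. Compute $y_h$ and $q_e$ by iterating (\ref{eq:yq}) $n$ times, starting from $y=0$.
\item Compute the forms (\ref{eq:omega}) from (\ref{eq:three}) and (\ref{eq:recursion}), using the walks of length at most $n$.
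\item For each degree $k$ of a generator of the ideal of $C_G$, choose $k+1$ rational points on each line, outside the disks $|z_h| \leq 1/3$. Evaluate all monomials of degree $k$ in $\omega_1,\ldots,\omega_g$ at these points. Output a basis for the linear relations among these monomials, found by Gaussian elimination with unit pivots.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of correctness]
Longer walks contribute multiples of $\epsilon^{n+1}$, by Lemma \ref{lem:series}. A section of $kK$ on $C_G$ has degree $k$ on each line, so it is determined by its values at the chosen points. The same holds for nearby fibers, as these sections form a vector bundle. Hence the relations in Step 3 form the degree $k$ part of the ideal. The curve $C_G$ is a hyperplane section of the Stanley--Reisner surface of a triangulated sphere, so it is arithmetically Cohen--Macaulay \cite{BE}. The evaluation matrix therefore has its largest possible rank, $h^0(kK)$, already at $\epsilon=0$. So unit pivots suffice, and the relations reduce to the degree $k$ part of the ideal of $C_G$. This holds for all $k$. By Nakayama's lemma, the lifted generators generate the ideal.
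\end{proof}

\begin{remark}
The field used in \cite{KSV} consists of algebraic Puiseux series. To obtain a lift over that field, choose affine Pl\"ucker coordinates that are local parameters on the Hilbert scheme at $C_G$, and let them vary linearly in $\epsilon$, in the given direction. This arc is algebraic, and it is an MM-curve by Corollary \ref{cor:orthant}. Its expansion is found by running Algorithm \ref{alg:lift} with indeterminates $u_e$ and inverting the power series that express those coordinates in terms of $(A,u)$.
\end{remark}

The examples of MM-curves in \cite{KSV} have coefficients that are polynomials in $\epsilon$. We conclude by determining when this is possible throughout the MM-cone.

\begin{theorem} \label{thm:rational}
If $\overline{\MM}_g$ is rationally connected, then every vector in the MM-cone lifts to an MM-curve defined over $\RR(\epsilon)$. Otherwise, the vectors with such a lift form a set of measure zero. The first case holds for $g \leq 15$, and the second case holds for $g \geq 22$.
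\end{theorem}

\begin{proof}
Let $Z$ be a smooth projective model over $\RR$ of the component of the Hilbert scheme through $x_0=[C_G]$, unchanged near $x_0$. The general fiber of $Z \dashrightarrow \overline{\MM}_g$ is birational to ${\rm PGL}(g)$. A fibration with rationally connected base and general fiber has rationally connected total space \cite{GHS}. So $Z$ is rationally connected if and only if $\overline{\MM}_g$ is. A lift of $\eta$ over $\RR(\epsilon)$ is a real morphism $\phi : \PP^1 \to Z$ with $\phi(0)=x_0$ and $\phi'(0)=\eta$.

Suppose that $Z$ is rationally connected. By Koll\'ar's theorem \cite[Theorem 1.4]{Kol}, there is a real morphism $\phi$ with $\phi(0)=x_0$ and $\phi^*T_Z$ ample. After substituting $\epsilon^2$ for $\epsilon$, we also have $\phi'(0)=0$. Ampleness gives $H^1(\phi^*T_Z(-1))=H^1(\phi^*T_Z(-2))=0$. So the space of morphisms $\psi$ with $\psi(0)=x_0$ is smooth at $\phi$, and $\psi \mapsto \psi'(0)$ is a submersion there. Hence all small real tangent vectors occur. Rescaling $\epsilon$ gives all of them. For vectors in the MM-cone, these lifts are MM-curves by Corollary \ref{cor:orthant}.

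Suppose that $Z$ is not rationally connected. The complex morphisms $\phi$ with $\phi(0)=x_0$ form countably many irreducible families. If one family swept out a dense set, then two general points of $Z$ would be joined by a chain of rational curves through $x_0$. For a smooth projective variety this implies rational connectedness \cite[IV.3.10]{KolBook}. So each family lies in a hypersurface, and its vectors $\phi'(0)$ lie in the tangent cone of that hypersurface. The real points of countably many such cones have measure zero.

Finally, $\overline{\MM}_g$ is unirational for $g \leq 14$ (see \cite{Verra}), rationally connected for $g=15$ \cite{BV}, and of general type for $g \geq 22$ \cite{EH, FJP, HM}.
\end{proof}

\end{document}
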